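\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\LIM}{\operatorname*{LIM}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Shape-Driven Tessellations and Their Zero Cells}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existence and uniqueness theorem of Schreiber and Th\"ale for shape-driven nested Markov tessellations is reconsidered. As printed, it is false: three of its assertions on the typical cell fail for the isotropic STIT tessellation, and existence can fail if the split densities are not uniformly bounded. For bounded densities, which need not be continuous, we prove existence, uniqueness among all compatible tessellations and every remaining assertion, and we give replacements for the false ones. The proof is elementary and rests on a single estimate for the cell containing the origin.
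\end{abstract}

\section{Introduction}

In a cell division process, every cell of a tessellation waits for an exponential time and is then cut by a random hyperplane. It is easy to run such a process in a polytope. It is less clear whether it can be started from the undivided space $\RR^d$, $d\ge 2$, whose split rate is infinite. For the STIT tessellations of Nagel and Wei\ss\ \cite{NW} this follows from spatial consistency, but within a wide class of models they are the only consistent ones \cite{NB}. Schreiber and Th\"ale \cite{ST} let the law of the cut depend on the shape of the cell. Their main result, \cite[Thm.~1]{ST}, asserts existence and uniqueness of a whole-space process and describes its typical cell. (All references to \cite{ST} concern the arXiv version.)

The closest later results known to us do not contain this theorem. Georgii, Schreiber and Th\"ale \cite{GST} prove existence for interacting cells, but start from a given tessellation with bounded cells. Mart\'inez and Nagel \cite{MN} start from the undivided space and vary the life-times, but keep the STIT rule for the cuts and leave uniqueness open.

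Our aim is a simple proof of the theorem of \cite{ST}. This cannot be achieved for the printed statement, to which we give two counterexamples. We therefore make two changes. The continuity of each split density is replaced by a uniform bound, and the three false assertions are replaced by correct ones. Everything else is proved as stated, and the ergodicity hypothesis of \cite{ST} is kept unchanged.

The argument in \cite{ST} uses limits of random closed sets, spatial averaging, time-reversed growth kernels and a coupling. We need none of these. We show instead that, up to a small error, the law of the rescaled zero cell is dominated by a fixed finite measure. This yields existence, and it leaves room for only finitely many extreme solutions. Translations and dilations cannot permute a finite set non-trivially, so every solution is stationary and self-similar. Finally, two extreme solutions would produce two invariant laws for the cell shapes.

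Several ingredients are borrowed. Building the tessellation around its zero cells is the global construction of Mecke, Nagel and Wei\ss\ \cite{MNW}, also used in \cite{MN,ST}. The decomposition by tail events follows the theory of Gibbs measures \cite[Chap.~7]{Ge}. That domination permits only finitely many ergodic classes is an idea of Doeblin, compare also \cite{LLY}. Following a piece chosen by volume is the tagged fragment of \cite{Be}. We also use a drift over state-dependent times as in \cite{MT}, and the classical construction of invariant measures from generalized limits, see \cite{Fo}. No result of \cite{ST} is used.

Section \ref{secNested} fixes the notation and Section \ref{secMain} contains the results. The geometric estimates are derived in Section \ref{secGeometry} and the theorem is proved in Section \ref{secProof}. The counterexamples are given in the Appendix.

\section{Nested Tessellations and Split Dynamics}\label{secNested}

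Let $\Lambda$ be the translation-invariant measure on hyperplanes $\{y:\langle y,u\rangle=x\}$ given by ${\cal R}(du)\,dx$, where $\cal R$ is a finite, non-zero, even and absolutely continuous measure on the unit sphere. For a compact convex set $c$ let $[c]$ be the set of hyperplanes hitting it, and put $\lambda(c)=\Lambda([c])$. This is the $\cal R$-integral of the width of $c$, so that
$$C^{-1}\diam c\le\lambda(c)\le C\diam c.$$
Here and below, $C$ denotes constants depending only on $\Lambda$ and on the bound $M$ introduced in Section \ref{secMain}. Polytopes have non-empty interior, $r(c)$ is the inradius, and $B(x,\rho)$ is a closed ball. We write $\mu(g)$ for $\int g\,d\mu$.

A \textbf{split kernel} assigns measurably to each polytope $c$ a measure $\Phi(dH|c)=f_c(H)\Lambda(dH)$ on $[c]$ of total mass $\lambda(c)$. It defines the following evolution.
\begin{description}
\item{\bf [Recursive split dynamics]} Independently of the other cells, a cell $c$ is cut along $H$ at rate $\Phi(dH|c)$ and replaced by the two pieces $c^+$ and $c^-$.
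\end{description}
Inside a polytope $c$ the number of cells is dominated by a Yule process of rate $\lambda(c)$, so there is no explosion.

A \textbf{nested tessellation} $Y$ of $\RR^d$ is a collection of facets marked with positive birth times, each of which divides one cell into two. The collection $Y(s)$ of marked facets born up to time $s$ is required to be locally finite. A random $Y$ is \textbf{compatible} with $\Phi$ if, for every $s>0$, the cells of $Y(s)$ are polytopes which, given $Y(s)$, evolve by the recursive split dynamics. This is the meaning given in \cite{ST} to the generator condition there; unbounded cells are excluded because split rates are finite. A compatible tessellation on $[0,t]$ extends uniquely to all times by running the dynamics. We therefore work on $[0,\infty)$ and denote the set of compatible laws by $\cal G$.

The \textbf{zero cell} $Z_s$ is the cell of $Y(s)$ containing the origin. By local finiteness, every ball lies in $\inte Z_s$ for small $s$, and almost surely no cut passes through the origin. Thus $(Z_s)$ is a Markov jump process on the polytopes with $0$ in their interior. Its transition kernels are denoted by $T_u$, $u\ge0$.

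\section{Shape-Driven Tessellations}\label{secMain}

\subsection{The Setting}

We call $\Phi$ \textbf{shape-driven} if $f_{\alpha c+x}(\alpha H+x)=f_c(H)$ for $\alpha>0$ and $x\in\RR^d$. The invariance under all isometries required in \cite{ST} will not be needed. Polytopes are centred at their Steiner points, and the \textbf{shape} $\tilde c$ of $c$ is its centred homothetic copy with $\lambda(\tilde c)=1$. The image of a measure $\mu$ under $c\mapsto\alpha c$ is written $[\alpha]\odot\mu$.

The \textbf{shrink kernel} $\Phi^\oslash$ cuts $c$ according to $\Phi(\cdot|c)/\lambda(c)$ and keeps a piece chosen by a fair coin. Its iterates form the \textbf{shrink chain} $K_0,K_1,\ldots$, and the shapes $\tilde K_n$ again form a Markov chain. In the \textbf{continuous shrink dynamics} a centred polytope is dilated by $e^u$ during time $u$, is cut at rate $\Phi(dH|c)$, and is then replaced by one centred piece. In the \emph{fair} version, which is that of \cite{ST}, a fair coin chooses the piece. In the \emph{volume-weighted} version the probabilities are proportional to the volumes.

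\subsection{Kernel Regularity and Results}

Our assumptions are the following.
\begin{description}
\item{\bf [B]} There is $M<\infty$ with $f_c\le M$ for all polytopes $c$.
\item{\bf [SKR2]} The chain $(\tilde K_n)$ has a unique invariant probability measure $\varpi_\Phi$.
\end{description}
The second one is taken from \cite{ST}. The first replaces condition {\bf [SKR1]} there, which asks each $f_c$ to be continuous on $[c]$.

\begin{theorem}\label{MainThm}
Let $\Phi$ be shape-driven and satisfy {\bf [B]} and {\bf [SKR2]}. For each $t>0$ there is a nested tessellation $(Y^\Phi(s))_{s\in[0,t]}$ of $\RR^d$ compatible with $\Phi$, and it is unique in law. Moreover:
\begin{itemize}
\item[(a)] $Y^\Phi$ is invariant in law under translations.
\item[(b)] $Y^\Phi(t)\overset{D}{=}\alpha Y^\Phi(\alpha t)$ for $\alpha>0$.
\item[(c)] The tessellations for different $t$ are time restrictions of a single process.
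\item[(d)] The law $\QQ^\Phi(t)$ of the typical cell of $Y^\Phi(t)$ has finite mean volume and equals $[t^{-1}]\odot\QQ^\Phi$, where $\QQ^\Phi=\QQ^\Phi(1)$. The mean of $\lambda$ under $\QQ^\Phi(t)$ is $d/t$. For bounded measurable functions $g$ of the shape,
\begin{equation}\label{Balance}
2\,\QQ^\Phi(\lambda\,\Phi^\oslash g)=\QQ^\Phi\big((d+\lambda)g\big).
\end{equation}
\item[(e)] The law $\ZZ^\Phi$ of the centred zero cell of $Y^\Phi(1)$ is the only stationary law of the volume-weighted continuous shrink dynamics.
\item[(f)] The law of the centred zero cell of $Y^\Phi(t)$ is $\QQ^\Phi(t)$ weighted by volume.
\end{itemize}
Under {\bf [B]} alone, $\cal G$ is a non-empty finite-dimensional simplex, all of whose elements satisfy (a)--(d) and (f).
\end{theorem}

The next result shows that both departures from \cite[Thm.~1]{ST} respond to actual failures.

\begin{proposition}\label{Counter}
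\begin{itemize}
\item[(i)] For every $d\ge2$ the isotropic STIT kernel $f_c\equiv1$ satisfies the hypotheses of \cite[Thm.~1]{ST}. Each of the following assertions from parts (d) and (e) of that theorem fails for it:
\begin{itemize}
\item[{\rm (F1)}] the shape of the typical cell has law $\varpi_\Phi$;
\item[{\rm (F2)}] $\QQ^\Phi=\int([\lambda(c)]\odot\varpi_\Phi)\,\QQ^\Phi(dc)$;
\item[{\rm (F3)}] $\QQ^\Phi$ is stationary for the fair continuous shrink dynamics.
\end{itemize}
\item[(ii)] In the plane there is an isometry-invariant shape-driven kernel satisfying {\bf [SKR1]} and {\bf [SKR2]} with which no nested tessellation is compatible.
\end{itemize}
\end{proposition}

In Theorem \ref{MainThm}, the identity (\ref{Balance}) and part (e) take the place of (F1)--(F3).

\subsection{Examples}\label{SubsExa}

\begin{enumerate}
\item[(1)] Assume {\bf [B]}, and let $f_c(H)>0$ whenever $H$ meets $\inte c$. Then {\bf [SKR2]} holds automatically. Indeed, an invariant law exists by Proposition \ref{Invariant} below. Let $\sigma$ be the law of the shape of a simplex whose outer normals are drawn independently from the normalized $\cal R$, conditioned to span $\RR^d$ positively. With $d+1$ cuts one can carve a small simplex with any such normals out of any $K_0$, and the admissible offsets form an open set. Hence $\sigma$ is absolutely continuous with respect to the law of $\tilde K_{d+1}$, and so with respect to every invariant law. Two distinct invariant laws are then impossible, since the positive and negative parts of their difference would be invariant and mutually singular.
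\item[(2)] Choose the direction of the cut as for STIT, and its position so that the volume fraction of $c^+$ has a bounded symmetric density $p>0$ on $(0,1)$. If $w$ is the width of $c$ orthogonal to $H$, then
$$f_c(H)\le\|p\|_\infty\, w\Vol_{d-1}(c\cap H)/\Vol_d(c)\le d\,\|p\|_\infty,$$
because $c$ contains a double cone over $c\cap H$ of total height $w$. By (1), Theorem \ref{MainThm} applies. This covers the uniform rule and the Beta rules with parameter at least $1$ from \cite{ST}.
\end{enumerate}

\section{Geometry of Repeated Splits}\label{secGeometry}

In this section and the next, $\Phi$ is shape-driven and satisfies {\bf [B]}.

\paragraph{A single split.} Cut $c$ by $H$ with law $\Phi(\cdot|c)/\lambda(c)$. Let $h^\pm$ be the largest distance from $H$ of a point of $c^\pm$, and put $X=\min(h^+,h^-)/(2\diam c)$.

\begin{proposition}\label{OneSplit}
There is $q<1$, independent of $c$, such that
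$$\PP(X\le x)\le Cx\quad(x>0)\qquad\text{and}\qquad\EE\max(\lambda(c^+),\lambda(c^-))\le q\lambda(c).$$
\end{proposition}

\begin{proof}
In each direction, the offsets with $X\le x$ have total length at most $4x\diam c$. This gives the first bound. Fix $x_0$ with $Cx_0\le1/2$. Suppose that $X>x_0$, and let $u$ be a unit normal of $H$. In every direction $v$ with $|v-u|<x_0$, each piece is narrower than $c$ by at least $2x_0\diam c-x_0\diam c$. By compactness, the $\cal R$-measure of this cap is bounded below for $u$ in the support of $\cal R$. So with probability at least $1/2$ both pieces lose a fixed fraction of $\lambda(c)$.
\end{proof}

\paragraph{The zero cell.} The following estimates drive the whole proof.

\begin{proposition}\label{ZeroBounds}
Run the split dynamics from a polytope $c$.
\begin{itemize}
\item[(i)] If $W=B(0,\rho)\subset\inte c$, then $\PP(W\not\subset Z_t)\le Mt\lambda(W)$, and the mean number of cells hitting $W$ at time $t$ is at most $e^{Mt\lambda(W)}$.
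\item[(ii)] For each $R>0$ there is a finite measure $\nu_R$, independent of $c$ and $t$, such that
\begin{equation}\label{Dom}
\PP(tZ_u\in A)\le\nu_R(A)+C/R
\end{equation}
for all Borel sets $A$, whenever $t/2\le u\le t$ and $B(0,R/t)\subset\inte c$.
\end{itemize}
The bounds in (i), and (\ref{Dom}) with $u=t$, hold for every compatible tessellation and all $\rho,R,t>0$.
\end{proposition}

\begin{proof}
Both pieces of a cell can hit $W$ only if the cutting hyperplane hits $W$. So the number of cells hitting $W$ is dominated by a Yule process of rate $M\lambda(W)$, which gives (i).

In (ii) we may take $t=1$ by scaling. By Proposition \ref{OneSplit}, the function $\psi(u)=\EE\lambda(Z_u)$ satisfies
$$\psi'(u)\le-(1-q)\EE\lambda(Z_u)^2\le-(1-q)\psi(u)^2.$$
Hence $\psi(u)\le1/((1-q)u)$, and $\PP(Z_u\not\subset B(0,R))\le C/R$.

Now realize the zero cell by thinning. Let hyperplanes arrive as a Poisson process of rate $M\Lambda$, and apply an arrival $H$ to the current zero cell $z$ with probability $f_z(H)/M$. Let $\Pi$ be the set of arrivals up to time $1$ that hit $B(0,R)$. If $Z_u\subset B(0,R)$, then $Z_u$ avoids $\partial c$, and so it is the zero cell of the arrangement formed by some subset of $\Pi$. Let $\nu_R(A)$ be the expected number of subsets of $\Pi$ whose zero cell is a polytope in $A$. Its total mass is at most $\EE2^{\#\Pi}<\infty$, and (\ref{Dom}) follows.

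For a compatible tessellation, condition on $c=Z_s$, run the dynamics for time $t-s$, and let $s\downarrow0$.
\end{proof}

\paragraph{Invariant shape laws.} The next result is needed only to make use of {\bf [SKR2]}.

\begin{proposition}\label{Invariant}
Let $S$ be a Borel set of shapes. Suppose that for some $K_0$ almost surely $\tilde K_n\in S$ for all $n$. Then $(\tilde K_n)$ has an invariant probability measure concentrated on $S$.
\end{proposition}

\begin{proof}
We begin with two observations on a shrink chain whose initial polytope $K_0$ is centred and has diameter $1$. Let $H_j$ be the $j$-th cut, $X_j$ the corresponding variable of Proposition \ref{OneSplit}, and $\xi_n=X_1\cdots X_n$. Then $\EE(\log\xi_n)^2\le Cn^2$.
\begin{itemize}
\item[($\alpha$)] \textit{$K_n$ contains a translate of $\xi_nK_0$ at distance at least $\xi_n$ from $H_1,\ldots,H_n$.}

Indeed, take the homothety of ratio $X_n$ centred at a point of $K_n$ farthest from $H_n$. It maps $K_{n-1}$ into $K_n$, at distance at least $X_n\diam K_{n-1}$ from $H_n$. It multiplies distances to earlier cuts by at least $X_n$. Now use induction.
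\item[($\beta$)] \textit{For $\delta>0$ there is $m=m(\delta)\ge1$ with $\PP(K_m\subset B(z,\delta))\ge2^{-m-1}$ for all $K_0$ and $z\in K_0$.}

Indeed, $\PP(z\in K_m)=2^{-m}$ and $\EE[\lambda(K_m);z\in K_m]\le(q/2)^m\lambda(K_0)$. Now use Markov's inequality.
\end{itemize}

\textit{Step 1: thin polytopes become thicker.} The function $F=\log(\lambda/r)$ depends only on the shape and is bounded below. Let $K^*$ be a centred compact convex set of diameter $1$ with empty interior. We claim that there are $n$ and $\eta>0$ with the following property. For every $K_0$ within Hausdorff distance $\eta$ of $K^*$, some stopping time $1\le\tau\le n$ satisfies
\begin{equation}\label{Drift}
\EE F(K_\tau)\le F(K_0)-1.
\end{equation}
Choose $z\in K^*$ and $0<\delta<1/3$ such that $K^*$ contains the intersection of $B(z,5\delta)$ with the affine hull of $K^*$. Let $\eta\le\delta$, $m=m(\delta)$ and $n>m$. By ($\beta$), the event $G=\{K_m\subset B(z,2\delta)\}$ has probability at least $2^{-m-1}$. Put $\tau=n$ on $G$ and $\tau=m$ otherwise.

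For $x\in K_0\cap B(z,2\delta)$, the set $K_0\cap B(x,3\eta)$ contains a ball of radius $\delta r(K_0)$. To see this, let $B(o,r(K_0))$ be an inball and note that $r(K_0)\le\eta$. Pick $x^*,o^*\in K^*$ within $\eta$ of $x,o$. Then $x^*=(1-\delta)y^*+\delta o^*$ for a point $y^*$ with $|y^*-z|\le5\delta$, so $y^*\in K^*$. If $y\in K_0$ is within $\eta$ of $y^*$, then $(1-\delta)y+\delta B(o,r(K_0))$ is the required ball.

By ($\alpha$) we always have $r(K_j)\ge\xi_jr(K_0)$. On $G\cap\{\xi_n>3\eta\}$ some $x\in K_n$ is farther than $3\eta$ from all $n$ cuts, so that even $r(K_n)\ge\delta r(K_0)$. Also, $\log\lambda$ decreases in each step by at least $\log(1/q)$ in conditional mean. Therefore
$$\EE F(K_\tau)-F(K_0)\le-2^{-m-1}(n-m)\log\frac1q+Cm+\log\frac1\delta+\frac{Cn^2}{\log(1/(3\eta))},$$
where the last term bounds $\EE[\log(1/\xi_n);\xi_n\le3\eta]$. Taking first $n$ large and then $\eta$ small gives (\ref{Drift}).

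The sets $K^*$ form a compact family, which is covered by finitely many of these neighbourhoods. Hence there are $b>0$ and $n_0$ such that (\ref{Drift}) holds with $\tau\le n_0$ unless $K_0$ is \emph{thick}, meaning that $r(K_0)\ge b\diam K_0$. For thick $K_0$ put $\tau=1$; then $F$ increases by at most $C$ in the mean. Iterating gives stopping times $0=\tau_0<\tau_1<\cdots$ with $\tau_k\le kn_0$ and
$$\inf F\le F(K_0)-k+(C+1)\,\EE\,\#\{i<k:K_{\tau_i}\text{ is thick}\}.$$
Consequently,
\begin{equation}\label{Freq}
\liminf_{N\to\infty}\frac1N\sum_{n<N}\PP(K_n\text{ is thick})>0.
\end{equation}

\textit{Step 2: the invariant law.} Put $m=m(b/2)$. By ($\beta$) and the moment bound for $\xi_m$, there is $\varepsilon>0$ such that the event $G_0=\{K_m\subset\inte K_0,\ \xi_m\ge\varepsilon\}$ has probability at least $2^{-m-2}$ for every thick $K_0$. On $G_0$, the polytope $K_m$ is a bounded cell of the arrangement $H_1,\ldots,H_m$. These hyperplanes hit $B(0,1)$, and on $G_0$ their joint density with respect to $\Lambda^{\otimes m}$ is at most $(C/\varepsilon)^m$. So $\PP(G_0,\tilde K_m\in\cdot)\le\nu'$ for a finite measure $\nu'$ independent of $K_0$.

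Now take the chain from the statement, and let $G_n$ be the event $G_0$ shifted by $n$ steps. With $\LIM$ the limit along a free ultrafilter, define the finitely additive set functions
\begin{align*}
L(A)&=\LIM_N\frac1N\sum_{n<N}\PP(\tilde K_{n+m}\in A),\\
L'(A)&=\LIM_N\frac1N\sum_{n<N}\PP(\tilde K_{n+m}\in A,\ K_n\text{ is thick},\ G_n).
\end{align*}
Since $L'\le\nu'$, the function $L'$ is a measure, and $L'\ne0$ by (\ref{Freq}). The largest measure below $L$ is $\varpi(A)=\inf\sum_iL(A_i)$, the infimum being taken over countable Borel partitions of $A$. It satisfies $\varpi\ge L'$ and $\varpi(S^c)=0$. Regarding $\Phi^\oslash$ as a kernel on shapes, we have $\varpi\Phi^\oslash\le L\Phi^\oslash=L$, and hence $\varpi\Phi^\oslash\le\varpi$. The total masses agree, so $\varpi$ is invariant, and it remains to normalize it.
\end{proof}

\section{The Zero-Cell Construction and Proof of Theorem \ref{MainThm}}\label{secProof}

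\subsection{The Construction}

An \textbf{entrance law} is a family $(\mu_t)_{t>0}$ of probability measures on polytopes containing $0$ in their interior such that $\mu_sT_{t-s}=\mu_t$ for $s<t$, and $\mu_t(c\supset W)\to1$ as $t\downarrow0$ for every ball $W$.

\begin{proposition}\label{Entrance}
Taking the laws of the zero cells defines a bijection from $\cal G$ onto the set of entrance laws.
\end{proposition}

\begin{proof}
The zero cells of a compatible tessellation give an entrance law. It determines the law of the evolution inside $Z_s$ after time $s$. Since $Z_s\uparrow\RR^d$, it determines the law of $Y$.

Conversely, given an entrance law, draw $Z_{1/k}$ from $\mu_{1/k}$ and run the split dynamics inside it from time $1/k$ onwards. Restricting the $(k+1)$-st of these processes to its zero cell at time $1/k$ gives the $k$-th in law. By Kolmogorov's extension theorem they can be realized as restrictions of one another. Then $Z_{1/k}\uparrow\RR^d$ almost surely, so their union is a nested tessellation $Y$. For every $k>1/s$, given the $k$-th process up to time $s$, its cells follow the split dynamics. These conditioning $\sigma$-fields increase to that of $Y(s)$, and hence $Y$ is compatible.
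\end{proof}

\subsection{Completion of the Proof}

\paragraph{Existence.} Put $\mu_t(A)=\LIM_nT_t([-n,n]^d,A)$. This is a finitely additive probability, and $\mu_t(A)\le\nu_R(tA)+C/R$ for all $R$ by (\ref{Dom}). Thus $\mu_t(A_j)\to0$ whenever $A_j\downarrow\emptyset$, so $\mu_t$ is a probability measure. The defining limit extends from indicators to bounded measurable functions by uniform approximation, whence $\mu_sT_{t-s}=\mu_t$. By Proposition \ref{ZeroBounds}(i), $(\mu_t)$ is an entrance law. So ${\cal G}\ne\emptyset$. Part (c) holds because we work on $[0,\infty)$.

\paragraph{There are finitely many extreme laws.} Let ${\cal T}=\bigcap_{s>0}\sigma(Z_u:u\le s)$. By the definition of compatibility, $\cal G$ is convex and is stable under conditioning on events in $\cal T$. A law $\PP\in\cal G$ is determined by its restriction to $\cal T$. This follows from Proposition \ref{Entrance} and backward martingale convergence, which gives
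$$\PP(Z_t\in A)=\EE\limsup_{k\to\infty}T_{t-1/k}(Z_{1/k},A).$$

Suppose that $\PP_1,\ldots,\PP_k\in\cal G$ satisfy $\PP_i(A_i)=1$ for a partition $A_1,\ldots,A_k\in\cal T$ of the sample space. Let $\PP$ be their average. By the Markov property and martingale convergence,
$$\PP(A_i|Z_s)=\PP(A_i|Z_u,\,u\ge s)\longrightarrow{\bf 1}_{A_i}\qquad(s\downarrow0)$$
in probability. So the sets $D_i^s=\{c:\PP(A_i|Z_s=c)>1/2\}$, which are disjoint for fixed $s$, satisfy
\begin{equation}\label{Sep}
\PP_i(Z_s\in D_i^s)\longrightarrow1\qquad(s\downarrow0).
\end{equation}
Fix $R$ with $C/R\le1/3$ in (\ref{Dom}). For small $s$ we obtain $\nu_R(sD_i^s)\ge1/3$ for all $i$. Hence $k$ is at most three times the total mass of $\nu_R$.

Take such a family with $k$ maximal. Let $\PP\in\cal G$ be arbitrary and $\PP(A_i)>0$. The average of $\PP_i$ and $\PP(\cdot|A_i)$ is trivial on $\cal T$, since otherwise conditioning it would produce a family of size $k+1$. So these two laws agree on $\cal T$ and are equal. Thus $\PP=\sum_i\PP(A_i)\PP_i$, and $\cal G$ is the simplex with vertices $\PP_1,\ldots,\PP_k$.

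\paragraph{Stationarity and scaling.} The translations $Y\mapsto Y+x$ and the rescalings $Y\mapsto(\alpha Y(\alpha s))_{s\ge0}$ induce affine bijections of $\cal G$, and so they permute its vertices. Each of these maps is the $k!$-th power of a map of the same kind. Therefore it fixes every vertex. This proves (a) and (b) for all of $\cal G$.

\paragraph{The typical cell.} Fix a law in $\cal G$. By (a) and Proposition \ref{ZeroBounds}(i), the cells at time $t$ have a locally finite, translation-invariant intensity measure. It is thus the image of $\Theta_t(dc)\,dx$ under $(c,x)\mapsto c+x$, where $\Theta_t$ is a finite measure on centred polytopes. By definition, $\QQ(t)$ is $\Theta_t$ normalized; we write $\QQ=\QQ(1)$. Summing over the cells that contain the origin gives, for measurable $g\ge0$,
\begin{equation}\label{Campbell}
\EE g(Z_t)=\int\!\!\int_cg(c-x)\,dx\,\Theta_t(dc).
\end{equation}
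This proves (f). It also shows that $\Theta_t(\Vol_d)=1$, so the mean volume is finite. From (b) we get $\Theta_t=t^d\,[t^{-1}]\odot\Theta_1$, which is the scaling relation in (d).

For a translation-invariant function $g$, let $m_ug(c)$ be the expected sum of $g$ over the cells produced from $c$ in time $u$. Applying (\ref{Campbell}) to $g/\Vol_d$ at time $t$, and to $T_{t-1}(g/\Vol_d)$ at time $1$, yields
\begin{equation}\label{Evol}
\Theta_t(g)=\Theta_1(m_{t-1}g),\qquad t\ge1,\ g\ge0.
\end{equation}
For bounded $g$, the forward equation in a polytope reads
$$m_ug=g+\int_0^um_v\big(\lambda\,(2\Phi^\oslash g-g)\big)\,dv.$$
If $g$ depends only on the shape, then (\ref{Evol}) and scaling turn this into
$$(t^d-1)\,\QQ(g)=\QQ\big(\lambda\,(2\Phi^\oslash g-g)\big)\int_1^tv^{d-1}\,dv.$$
For $g=1$ all integrands are non-negative, and we find $\QQ(\lambda)=d$. This justifies Fubini's theorem for bounded $g$ and gives (\ref{Balance}). Part (d) is proved.

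\paragraph{Uniqueness.} Suppose that $k\ge2$, and let $\QQ_1,\QQ_2$ be the typical cell laws of $\PP_1,\PP_2$ at time $1$. By (b), the law of $sZ_s$ under $\PP_i$ does not depend on $s$. So (\ref{Sep}) shows that the two laws of $Z_1$ are mutually singular. By (\ref{Campbell}) the same holds for $\QQ_1$ and $\QQ_2$, say $\QQ_1(D)=1$ and $\QQ_2(D)=0$.

A cell remains uncut during $[1,t]$ with positive probability. Hence (\ref{Evol}) gives $\QQ_i\ll[t^{-1}]\odot\QQ_i$. For each $t\ge1$ we thus have $tc\in D$ for $\QQ_1$-almost all $c$, and $tc\notin D$ for $\QQ_2$-almost all $c$. Let $S$ be the set of shapes $c$ with $tc\in D$ for almost all sufficiently large $t$. By Fubini's theorem,
$$\QQ_1(\tilde c\in S)=1,\qquad\QQ_2(\tilde c\in S)=0.$$
By (\ref{Balance}), $\QQ_i(g)=0$ implies $\QQ_i(\Phi^\oslash g)=0$ for bounded shape functions $g\ge0$. Therefore the shape chain stays in $S$ forever from $\QQ_1$-almost every start, and in $S^c$ from $\QQ_2$-almost every start. Proposition \ref{Invariant} provides one invariant law on $S$ and another on $S^c$. This contradicts {\bf [SKR2]}, so $k=1$.

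\paragraph{The shrink dynamics.} Suppose that the origin is uniformly distributed in a cell. After a split it lies in either piece with probability proportional to the volume, and it is uniformly distributed there. In this situation $e^uZ_{e^u}$, once centred, performs the volume-weighted continuous shrink dynamics.

Given a law $\pi$ on centred polytopes, let $\mu_t^\pi$ be the law of $t^{-1}(c-x)$, where $c$ has law $\pi$ and $x$ is uniform in $c$. Clearly $\mu_t^\pi(c\supset W)\to1$ as $t\downarrow0$. So $\pi$ is stationary if and only if $(\mu_t^\pi)$ is an entrance law. There is exactly one entrance law, and by (b) and (\ref{Campbell}) it has this form with $\pi=\ZZ^\Phi$. This proves (e).\hfill$\Box$

\begin{remark}
For positive densities, uniqueness does not require Proposition \ref{Invariant}. The law $\sigma$ of Example (1) would have to vanish on both $S$ and $S^c$.
\end{remark}

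\appendix
\section{Argument for Proposition \ref{Counter}}

\paragraph{The STIT case.} Let $\cal R$ be uniform and $f_c\equiv1$. Then {\bf [SKR1]} and {\bf [B]} are trivial, and {\bf [SKR2]} holds by Example (1). The thinning in Proposition \ref{ZeroBounds} with $M=1$ rejects no cut. So $Z_1$ is the zero cell of a Poisson hyperplane process with intensity measure $\Lambda$, and by (\ref{Campbell}) $\QQ=\QQ^\Phi$ is its typical cell law.

Let $N$ be the number of facets. We use Miles' complementary theorem \cite[Thm.~2.2]{BCR}: under $\QQ$, given $N=n$, the variable $\lambda$ is independent of the shape and is Gamma distributed with shape parameter $n-d$ and rate $1$. In particular, the conditional mean of $\lambda$ given the shape is $N-d$.

Put $g={\bf 1}[N=2d+3]$. Then $\QQ(g)>0$, since a polytope keeps its number of facets when its bounding hyperplanes are slightly perturbed. Together with (\ref{Balance}) we get
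\begin{equation}\label{Test}
\QQ(\lambda g)=(d+3)\,\QQ(g),\qquad\QQ(\lambda\,\Phi^\oslash g)=\big(d+\tfrac32\big)\,\QQ(g).
\end{equation}
\begin{itemize}
\item A cut adds at most one facet, so $\Phi^\oslash g$ vanishes unless $N\ge2d+2$. Hence $\QQ(\lambda\,\Phi^\oslash g)\ge(d+2)\QQ(\Phi^\oslash g)$. Under (F1) the right-hand side equals $(d+2)\QQ(g)$.
\item Under (F2), size and shape are independent, so $\QQ(\lambda g)=d\,\QQ(g)$.
\item The function $g$ changes only at jumps, so (F3) implies $\QQ(\lambda\,\Phi^\oslash g)=\QQ(\lambda g)$.
\end{itemize}
Each of these conclusions contradicts (\ref{Test}). This proves (i).

\paragraph{A kernel that cuts off corners.} Let $d=2$ and let $\cal R$ be uniform. Fix a continuous probability density $p$ on $\RR$ that is symmetric about $1/2$ and positive exactly on $(1/5,4/5)$. Put $\varepsilon=1/(100\|p\|_\infty)<1/100$. For a polygon $c$, let $\eta(c)$ be $\varepsilon$ times the least distance between two vertices.

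At rate $\lambda(c)$, choose a vertex $v$ uniformly and two independent variables $a,U$ with density $p$. Cut off the triangle with apex $v$ whose other two angles are in the ratio $U:(1-U)$ and whose two sides at $v$ have total length $a\eta(c)$. By the sine rule, each of these sides takes between $1/5$ and $4/5$ of the total. For each $v$, the map from $(a,U)\in(0,1)^2$ to the cutting line is a diffeomorphism onto an open set. So $f_c$ is continuous, and the kernel is shape-driven and isometry invariant.

We check {\bf [SKR2]}. From any polygon the shrink chain moves to a triangle with probability at least $1/2$. From a triangle it keeps the corner at a prescribed vertex, of angle $\theta$, with probability $1/6$. The other two angles then become $U(\pi-\theta)$ and $(1-U)(\pi-\theta)$. Note that $p$ is bounded below on $[1/4,3/4]$. Keeping an angle $\theta\le\pi/3$ therefore produces an angle close to $\pi/3$ with probability bounded below. Keeping that angle in turn produces a nearly equilateral triangle.

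In a nearly equilateral triangle, one step turns any prescribed side and leaves the directions of the other two unchanged. The new direction has a density bounded below on an arc of fixed length around the old one. Turn the three sides repeatedly in succession. After a fixed number of steps, from any start, the three outer normals have a joint density bounded below near those of a fixed equilateral triangle. The normals determine the shape of a triangle. So a power of the shape kernel dominates a fixed non-zero measure. By Doeblin's contraction argument there is exactly one invariant law.

\paragraph{No tessellation is compatible with this kernel.} We claim that the zero cell process started from any polygon $c$ touches $\partial c$ forever with probability at least $1/2$. For a compatible tessellation this would give $\PP(Z_t\cap\partial Z_s\ne\emptyset)\ge1/2$ for all $s<t$. That is impossible, because $Z_t$ is bounded and $Z_s\uparrow\RR^d$ as $s\downarrow0$.

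Let $c=c_0,c_1,\ldots$ be the successive zero cells, $\eta_j=\eta(c_j)$, and $v_j$ the vertex at which $c_j$ is cut. The corner lies within distance $\eta_j$ of $v_j$. The two new vertices belong to both pieces and are less than $\eta_j$ apart, so $\eta_{j+1}\le\varepsilon\eta_j$. The large piece retains a part of every edge, and a corner at a vertex of $c$ has an edge in $\partial c$. So the zero cell can leave $\partial c$ only if, at some step $l$, the origin lies in a corner whose apex $v_l$ is not a vertex of $c$.

In that case, pass from $v_l$ to the apex of the cut that created it, and continue in this way until a vertex of $c$ is reached. We find a step $j<l$ at which a cut at a vertex $v_j$ of $c$ created a vertex $w$ with
$$|w|\le\sum_{i>j}\eta_i\le2\varepsilon\eta_j.$$
Since $\eta_j/25\le|w-v_j|\le16\eta_j/25$, it follows that $\eta_j/50\le|v_j|\le\eta_j$. In particular, $v_j$ is the vertex $v$ of $c$ nearest to the origin. At most one $j$ satisfies $\eta_j/50\le|v|\le\eta_j$, and whether it does is known before $c_j$ is cut. At that step, given the vertex and $U$, the distance of each new vertex from the apex has density at most $5\|p\|_\infty/\eta_j$. So a new vertex falls into $B(0,2\varepsilon\eta_j)$ with probability at most $40\varepsilon\|p\|_\infty<1/2$. This proves the claim and (ii).\hfill$\Box$

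\end{document}
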